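\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\tw}{t_{\mathrm{w}}}
\newcommand{\Nrun}{N_{\mathrm{run}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Beyond non-Hermitian linear response: exact and sample-optimal measurement of dynamical correlations in quantum many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A test of the fluctuation--dissipation relation in a quantum simulator needs an independent measurement of unequal-time anti-commutators.
Non-Hermitian linear response supplies them through weak outcoupling to an empty ancilla, but balancing its bias against shot noise takes of order $\epsilon^{-4}$ runs for an accuracy $\epsilon$.
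Here, we show that the outcoupling need not be weak if the ancilla holds at most one particle.
A single resonant pulse of random area then yields the anti-commutator exactly whenever the probed observable lies in a known interval, with a noise set by the width of that interval alone.
Two pulses yield the commutator.
For unbounded observables with prescribed moment bounds, we determine the worst-case number of runs of the best quantum protocol up to a universal factor, and we prove that our scheme attains it.
We also prove that the response to the corresponding non-Hermitian Hamiltonian misses this optimum for any strength, modulation, and post-processing.
For an extensive observable of $N$ particles with normal fluctuations, the gap is at least of order $N$.
\end{abstract}

\maketitle

\section{\label{sec:introduction}Introduction}

Correlations between observables at different times govern spectroscopy, transport, and the approach to equilibrium.
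In a thermal state, their symmetric and antisymmetric parts are tied together by the fluctuation--dissipation relation (FDR)~\cite{Kubo1966}.
Measuring the two parts separately therefore reveals whether an isolated system has thermalized, and at which temperature~\cite{Schuckert2020,Geier2022}.

The symmetric part, the unequal-time anti-commutator, is the difficult one, since probing the system at the earlier time disturbs it at the later time.
For observables with two eigenvalues, the disturbance can be canceled exactly~\cite{Uhrich2017,Dressel2018,Schuckert2020,Wang2025}.
For larger spectra, exact methods use controlled gates~\cite{Pedernales2014,Wang2024} or, most recently, phase flips of individual eigenspaces~\cite{Du2026}.
Weak measurements~\cite{Uhrich2017,Altuntas2025} need less control but are biased.
Building on non-Hermitian linear response theory~\cite{Pan2020,Sticlet2022}, Geier and Hauke~\cite{Geier2022} proposed a particularly simple weak scheme, in which particles may tunnel to an empty ancilla and only the runs where none has done so are kept.
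It applies to bosonic densities and many other observables.
However, a small bias requires a small perturbation, which in turn requires many runs.

Here, we remove this trade-off.
We keep the tunnel coupling, the empty ancilla, and the binary readout of Ref.~\cite{Geier2022}, and add the requirement that the ancilla be blockaded, i.e., that it accept at most one particle.
We obtain three results.
First, a signed average over strong pulses, with weights given in closed form, reproduces the anti-commutator and the commutator without bias on any chosen spectral interval of the probed observable.
The statistical noise is proportional to the width of the interval and does not grow with its distance from zero (\cref{sec:response}).
Second, for observables that are only known to obey moment bounds, the scheme needs no more runs in the worst case than any other quantum protocol, up to a universal factor (\cref{sec:optimal}).
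Third, perturbing the system by a non-Hermitian Hamiltonian proportional to the observable is provably more costly, even with extrapolation or adaptive settings (\cref{sec:limits}).

The first result rests on the fact that the signal of a blockaded ancilla is confined to two frequency bands as a function of the pulse area.
This lets us use tools that are well established elsewhere: derivative formulas for band-limited functions~\cite{Boas1954}, known in quantum computing as generalized parameter-shift rules~\cite{Wierichs2022,Theis2023,Banchi2025}, and the deliberate aliasing of band-pass sampling~\cite{Vaughan1991}.
All results are analytical, and their derivations are collected in the Appendices.

\section{\label{sec:fdr}Dynamical correlations and the cost of linear response}

Let $\rho$ be the state of the system at the waiting time $\tw$, and let $A$ be a positive semi-definite observable.
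A second observable $B$ is measured at a time $t>\tw$.
We normalize it to $\norm{B}\le1$ and write $\hat B$ for $B$ propagated back from $t$ to $\tw$ under the unperturbed Hamiltonian $H_0$.
The symmetrized correlation function and the response function are
\begin{subequations}
\begin{align}
S_{BA}(t,\tw)&=\tfrac12\av{\{\hat B,A\}}-\av{\hat B}\av{A},\\
\phi_{BA}(t,\tw)&=\tfrac{i}{\hbar}\av{[\hat B,A]},
\end{align}
\end{subequations}
with $\av{\cdots}=\Tr(\rho\cdots)$.
At temperature $T$, the spectrum of the former and the dissipative susceptibility derived from the latter obey the FDR~\cite{Kubo1966},
\begin{equation}
\label{eq:fdr}
S_{BA}(\omega)=\hbar\coth\left(\frac{\hbar\omega}{2k_{\mathrm B}T}\right)\chi''_{BA}(\omega).
\end{equation}

In Ref.~\cite{Geier2022}, an anti-Hermitian kick maps the state to $\ee^{-sA}\rho\,\ee^{-sA}$, whose trace is the probability that the run survives post-selection.
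The conditional mean of $B$ changes by $-2sS_{BA}+\mathcal O(s^2)$.
Dividing by $-2s$ leaves a bias that is generically of order $s$ and, after $\Nrun$ runs, a statistical error of order $1/(s\sqrt{\Nrun})$.
An accuracy $\epsilon$ thus costs $\Nrun\propto\epsilon^{-4}$.

Throughout, a run is one preparation of the system.
We say that a protocol succeeds on a set of states if, for each of them, its estimate lies within $\epsilon$ of $S_{BA}$ with probability at least $1-\delta$, where $\delta\le1/8$.

\section{\label{sec:response}Exact response to strong outcoupling}

\subsection{Outline of the scheme}

We consider an ancilla with an empty state $\ket0$ and one or more occupied states $\ket j$, coupled to the system by $H_{\mathrm{cpl}}=\hbar\Omega G$ with
\begin{equation}
\label{eq:coupling}
G=\sum_j\big(L_j\otimes\ket j\bra0+\mathrm{h.c.}\big),\qquad A=\sum_jL_j^\dagger L_j .
\end{equation}
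For a single operator $L=a$ that annihilates a boson, this is the tunnel coupling of Ref.~\cite{Geier2022} with double occupancy of the ancilla forbidden, and $A=a^\dagger a$ is the density.
Linear combinations of annihilation operators give any positive semi-definite one-body operator $A$.

At the time $\tw$, we apply a pulse of area $\theta=\int\diff t\,\Omega$.
For now, we take it to be so short that $H_0$ can be neglected while it acts.
If the ancilla is empty before and after the pulse, the state becomes $K(\theta)\rho K(\theta)$ with
\begin{equation}
\label{eq:kraus}
K(\theta)=\cos\big(\theta\sqrt A\big).
\end{equation}
To first order in $s=\theta^2/2$, this is the kick $\ee^{-sA}$.

At finite $\theta$, the pulse multiplies a matrix element of $\rho$ between the eigenvalues $\lambda$ and $\lambda'$ of $A$ by
\begin{equation}
\label{eq:beats}
\tfrac12\left[\cos(\theta\xi_+)+\cos(\theta\xi_-)\right],\qquad \xi_\pm=\sqrt\lambda\pm\sqrt{\lambda'} .
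\end{equation}
The map $\rho\mapsto\{A,\rho\}/2$ multiplies the same element by $(\lambda+\lambda')/2=(\xi_+^2+\xi_-^2)/4$.
It is therefore enough to find areas $\theta_k$ and real weights $w_k$ such that
\begin{equation}
\label{eq:q}
q(\xi)=\sum_{k\ge1}w_k\cos(\theta_k\xi)
\end{equation}
differs from $\xi^2/2$ by a constant on the range of $\xi_+$, and by a possibly different constant on the range of $\xi_-$.

Our central result is that this can always be done with small weights.
For every interval $I\subset[0,\infty)$ of length $\Delta>0$, there are areas, weights, and an offset $c$ such that
\begin{subequations}
\label{eq:main}
\begin{gather}
\label{eq:identity}
\sum_{k\ge1}w_kK(\theta_k)\rho K(\theta_k)=\tfrac12\{A-c,\rho\},\\
\label{eq:cost}
\Lambda\equiv\sum_{k\ge1}|w_k|\le3\Delta ,
\end{gather}
\end{subequations}
for all states $\rho$ in which $A$ takes values only in $I$.
The areas and weights depend on nothing but $I$.
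In particular, the eigenvalues of $A$ need not be known, and its spectrum may be continuous.

\Cref{eq:main} translates into a measurement by sampling, as in probabilistic error cancellation~\cite{Temme2017}.
We draw $k$ with probability $|w_k|/\Lambda$ and apply the pulse $\theta_k$.
At the time $t$, we record the outcome $y$ of $B$, and we set $z=1$ if the ancilla is empty and $z=0$ otherwise.
An independent run without any pulse gives a reference outcome $y_0$.
The variable
\begin{equation}
\label{eq:estimator}
X=\Lambda\sgn(w_k)\,z\,(y-y_0)
\end{equation}
satisfies $|X|\le2\Lambda$ and has the mean
\begin{equation}
\mathbb E[X]=\tfrac12\av{\{\hat B-\av{\hat B},A-c\}}=S_{BA}.
\end{equation}
The offset has dropped out.
By Hoeffding's inequality, the average of $X$ over $\lceil8\Lambda^2\epsilon^{-2}\ln(2/\delta)\rceil$ pairs of runs succeeds.

\subsection{Pulse areas and weights}

Two families of pulses suffice (see \cref{app:formula}).
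For an interval $I=[0,R]$ that starts at zero, we take
\begin{equation}
\label{eq:low}
\theta_k=\frac{k\pi}{2\sqrt R},\qquad w_k=\frac{8R(-1)^k}{\pi^2k^2},
\end{equation}
which gives $c=2R/3$ and $\Lambda=4R/3$.
These are the classical sampling weights for the second derivative of a band-limited function.
They are cheap here because the bandwidth grows only as $\sqrt R$.

For an interval far from zero, we use longer pulses, such that aliasing places the band of $\xi_+$ next to that of $\xi_-$.
Given $D>0$ and an odd integer $m\ge1$, let $\tilde m=(-1)^{(m-1)/2}m$ and
\begin{equation}
\label{eq:band}
\begin{gathered}
\theta_k=\frac{k\pi}{4D},\\
w_k=\frac{32D^2}{\pi^2k^2}\cos\left(\frac{k\pi}{4}\right)\times
\begin{cases}1,&k\text{ even},\\-\tilde m,&k\text{ odd}.\end{cases}
\end{gathered}
\end{equation}
Then \cref{eq:identity} holds on the interval $|\sqrt\lambda-mD|\le D/2$, whose length in $\lambda$ is $2mD^2$, with $c=(m^2+\tilde m+1/6)D^2$ and
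\begin{equation}
\label{eq:bandcost}
\Lambda=\left(\sqrt2+\frac1{6m}\right)2mD^2 .
\end{equation}
Post-selection does not become rare as $m$ grows.
After the most frequent pulse, $k=1$, the ancilla is empty with a probability between $(2-\sqrt2)/4$ and $(2+\sqrt2)/4$.

\subsection{Commutator and frequency-resolved correlations}

The same device gives the other side of the FDR.
We apply two consecutive pulses of area $\theta$ and shift the phase of the second one, $L_j\to\pm iL_j$.
An empty ancilla now heralds the operator
\begin{equation}
\label{eq:krauspm}
K_\pm(\theta)=\cos^2\big(\theta\sqrt A\big)\pm i\sin^2\big(\theta\sqrt A\big).
\end{equation}
With the same areas and weights as before, and for the same states,
\begin{equation}
\label{eq:commutator}
\frac14\sum_{k\ge1}w_k\big[K_-\rho K_-^\dagger-K_+\rho K_+^\dagger\big]_{\theta=\theta_k}=\frac i2[A,\rho].
\end{equation}
If the two phases are chosen with equal probability, the variable $\mp\Lambda\sgn(w_k)zy/2$ has the mean $\hbar\phi_{BA}/2$.

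Spectra follow by also drawing the delay $t-\tw$ uniformly from $[0,t_{\max}]$, provided that $A$ lies in $I$ at all these waiting times.
The mean of $t_{\max}\ee^{i\omega(t-\tw)}X$ is then the Fourier integral of $S_{BA}$ over that range of delays.
One data set serves all frequencies, and the prolonged Zeno evolution of Ref.~\cite{Geier2022} is not needed.

\section{\label{sec:runs}Required number of runs}

\subsection{\label{sec:optimal}Optimality among all protocols}

Bosonic densities are unbounded, and extensive observables explore only a small part of their spectrum.
We therefore drop the assumption that $A$ lies in a known interval.
Instead, we suppose that for some reference value $\mu\ge0$ the state obeys
\begin{equation}
\label{eq:moments}
\av{(A-\mu)^{2p}}^{1/2}\le M_p,\qquad p=2,3,\dots
\end{equation}
The bounds $M_p\in(0,\infty]$ are arbitrary, except that at least one is finite.
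They enter the cost of the measurement only through the effective range
\begin{equation}
\label{eq:range}
R_\epsilon=\inf_{p\ge2}\,(M_p/\epsilon)^{1/(p-1)} .
\end{equation}

If we run the scheme for $I=[\mu-R,\mu+R]\cap[0,\infty)$, the part of the state outside $I$ causes a bias
\begin{equation}
\label{eq:bias}
\big|\mathbb E[X]-S_{BA}\big|\le50\inf_{p\ge2}\frac{M_p}{R^{p-1}}
\end{equation}
(see \cref{app:bounds}).
As a consequence, for $\epsilon\le R_\epsilon$, the scheme succeeds on all states obeying \cref{eq:moments}, for every $H_0$ and $B$, with
\begin{equation}
\label{eq:upper}
\Nrun\le C\,\frac{R_\epsilon^2}{\epsilon^2}\ln\frac2\delta .
\end{equation}
Here, $C$ is a universal constant, which we have not optimized.

Conversely, suppose that $\mu$ and $\mu+r$ are eigenvalues of $A$, with $8\epsilon\le r\le R_\epsilon/2$.
Then there is a choice of $H_0$ and $B$ for which every protocol that succeeds on these states needs
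\begin{equation}
\label{eq:lower}
\Nrun\ge\frac{r^2}{20\,\epsilon^2}\ln\frac1{4\delta}.
\end{equation}
The protocol may know $H_0$, use arbitrary ancillas, and measure all copies of the state jointly.
For a bosonic density with integer $\mu$ and $R_\epsilon\ge\max(2,32\epsilon)$, we can take $r=\lfloor R_\epsilon/2\rfloor\ge R_\epsilon/4$.
\Cref{eq:upper,eq:lower} then agree up to a universal factor.
They also agree for any other spectrum that allows $r\ge R_\epsilon/4$.
Both bounds hold for $\hbar\phi_{BA}/2$ as well.

To give examples, let $\ell=\ln(\sigma/\epsilon)\ge1$, where $\sigma$ measures the fluctuations of $A$.
Gaussian tails, $M_p=(\sigma\sqrt p)^p$, lead to $\Nrun\propto\sigma^2\ell/\epsilon^2$.
Exponential tails, $M_p=(\sigma p)^p$, lead to $\Nrun\propto\sigma^2\ell^2/\epsilon^2$.
A single bound $M_p=\sigma^p$ leads to $\Nrun\propto(\sigma/\epsilon)^{2p/(p-1)}$, so that the scaling $\epsilon^{-4}$ of linear response corresponds to knowing only the fourth moment.

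\subsection{\label{sec:limits}Limits of non-Hermitian Hamiltonians}

One may ask whether the perturbations of Ref.~\cite{Geier2022} reach the same optimum once their strength is varied and the data are extrapolated.
To answer this question, we allow in each run an arbitrary perturbation
\begin{equation}
\label{eq:nhh}
H_1(t)=-[h(t)+if(t)]A,\qquad f(t)\ge0,
\end{equation}
with real functions $h$ and $f$ that may depend on all earlier outcomes.
A run survives with a probability equal to the trace of the evolved state, and in that case it returns a value of $B$.
The final estimate may be any function of the record.
This class includes both the single kick and the effective Zeno dynamics of Ref.~\cite{Geier2022}, at any strength.

Suppose that $A$ has $d+1$ equally spaced eigenvalues from $\lambda_-$ to $\lambda_+=\lambda_-+\Delta$, and that the system contains a two-level degree of freedom on which $A$ does not act.
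Let
\begin{equation}
\label{eq:nhcondition}
\epsilon\le\frac{\lambda_+d}{4}\left(\frac{\Delta}{6\ee\lambda_+}\right)^d .
\end{equation}
As shown in \cref{app:nh}, there is then a choice of $H_0$ and $B$ for which every protocol of this class that succeeds on the states supported on these eigenvalues needs
\begin{equation}
\label{eq:nhlower}
\Nrun\ge\frac{\lambda_+^2d^2}{32\,\epsilon^2}\ln\frac1{4\delta}.
\end{equation}
For the same task, \cref{eq:main} requires of order $\Delta^2/\epsilon^2$ runs at fixed $\delta$.

The ratio $(\lambda_+/\Delta)^2d^2$ has two origins.
The first factor arises because survival is limited by the magnitude of $A$, whereas the signal comes from its fluctuations.
The second arises because $s=0$ is an end point of the accessible strengths, where derivatives are hard to extract.
The oscillating operator in \cref{eq:kraus} has neither drawback.

\section{\label{sec:illustration}Illustration: density correlations of lattice bosons}

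We now apply these results to bosons on a lattice, such as the Bose--Hubbard systems studied in Ref.~\cite{Geier2022}.
\Cref{tab:runs} summarizes the comparison.

\begin{table}[b]
\caption{\label{tab:runs}Worst-case number of runs for small $\epsilon$ and fixed $\delta$, up to constant factors, with $\ell=\ln(\sigma/\epsilon)$.
The middle column is a lower bound for all protocols based on \cref{eq:nhh}.
The last column is attained by our scheme and, under the spectral condition of \cref{sec:optimal}, cannot be improved by any protocol.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Distribution of $A$ & Non-Hermitian & This work\\
\hline
Values $0,1,\dots,N$ & $N^4/\epsilon^2$ & $N^2/\epsilon^2$\\
Exponential tail, $\mu=0$ & $\sigma^2\ell^4/\epsilon^2$ & $\sigma^2\ell^2/\epsilon^2$\\
Gaussian tails, $\mu\gg\sigma$ & $\mu^2/\epsilon^2$ & $\sigma^2\ell/\epsilon^2$
\end{tabular}
\end{ruledtabular}
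\end{table}

For the density $A=n$ of a site with at most $N$ particles, \cref{eq:low} applies with $R=N$.
For $N=4$, the areas are the multiples of $\pi/4$, and the measured difference $y-y_0$ is amplified by $\Lambda=16/3$.
At the working point $s=0.05$ of Ref.~\cite{Geier2022}, the corresponding factor is $1/(2s)=10$, and a bias remains.
The exact scheme has the smaller factor up to $N=7$.

A weaker version of the result holds without blockade.
For the harmonic ancilla of Ref.~\cite{Geier2022}, each particle stays on the site with amplitude $\cos\theta$, so that $K(\theta)=(\cos\theta)^n$.
\Cref{eq:identity} remains exact if we use \cref{eq:low} with $R=N^2$ (see \cref{app:harmonic}).
The unmodified setup can thus be operated without bias, using of order $N^4/\epsilon^2$ runs.
Since $(\cos\theta)^n$ is generated by a perturbation of the form~\eqref{eq:nhh}, the bound~\eqref{eq:nhlower} with $d=N$ shows that this scaling is optimal for that setup at small $\epsilon$.

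The largest gain occurs for collective observables.
Let every site $j$ be coupled to its own ancilla state through $L_j=[1+\cos(\mathbf k\cdot\mathbf r_j)]^{1/2}a_j$, with one blockade for all of them.
At fixed total particle number $N$, the operator $A$ is a Fourier component of the density plus a constant, as needed for the dynamic structure factor.
Assume normal fluctuations, i.e., Gaussian tails with $\mu\propto N$ and $\sigma\propto\sqrt N$.
Since $S_{BA}$ is at most of order $\sigma$, the natural target is $\epsilon=\epsilon_{\mathrm{rel}}\sigma$.
Our scheme then needs of order $\epsilon_{\mathrm{rel}}^{-2}\ln(1/\epsilon_{\mathrm{rel}})$ runs, independently of $N$.
For comparison, we apply \cref{eq:nhlower} with $d=1$ to two eigenvalues in $[\mu-\sigma,\mu+\sigma]$ that are at least $\sigma$ apart.
For $\epsilon_{\mathrm{rel}}\le1/(24\ee)$, non-Hermitian Hamiltonians need at least of order $N\epsilon_{\mathrm{rel}}^{-2}$ runs in the worst case.

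\section{\label{sec:discussion}Discussion}

\subsection{Comparison to other schemes}

The exact protocols of Refs.~\cite{Uhrich2017,Dressel2018,Schuckert2020} and the imaginary-time shift rule of Ref.~\cite{Wang2025} rely on $A$ having two eigenvalues.
Other observables must be decomposed into such operators, each of which has to be implemented.
Closest in aim to our work is that of Du~\cite{Du2026}, who shows that a Gaussian pointer of fixed strength admits no universally unbiased estimator for spectra like that of the boson number.
Unbiasedness is restored there for any finite spectrum by random phase flips of single eigenspaces, with a variance that is optimized for each spectrum.
Our scheme needs no spectrally selective control, has an explicit cost that is independent of the number of eigenvalues, and extends to unbounded observables.

Limiting exactness to an interval is necessary for this extension.
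Any protocol that is unbiased on the span of two eigenvectors of $A$, with eigenvalues a distance $r$ apart, has a variance of at least $r^2/(4\Nrun)$ for some $B$.
This holds even in an eigenstate of $A$ (see \cref{app:converse}).
Exactness on the full spectrum therefore entails an unbounded worst-case variance for a bosonic density, and a variance of order $N^2/\Nrun$ for an extensive observable.
A digital quantum computer could avoid this by a Hadamard test for a coherently truncated version of $A$.
By \cref{eq:lower}, it would gain at most a constant factor over a single pulse in the worst case.

Rabi oscillations at the frequencies $\Omega\sqrt n$ have long been used to infer equal-time number distributions~\cite{Meekhof1996,Brune1996}.
That use concerns the trace of \cref{eq:identity}.
Unequal-time correlations also require the identity for the coherences between different eigenvalues.

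Our lower bounds are worst-case statements about copies of an unknown state.
They do not exclude savings from prior knowledge of the dynamics, such as locality, or from the ability to reverse the state preparation.
\Cref{eq:nhlower} also does not cover perturbations by operators other than $A$.

\subsection{\label{sec:errors}Experimental considerations and error sources}

The blockade is the one ingredient added to Ref.~\cite{Geier2022}.
It is automatic when the ancilla is a two-level system coupled to phonons or photons~\cite{Meekhof1996,Brune1996}.
For atoms, it can be provided by a strong interaction on the ancilla site or by a Rydberg state, which also allows a collective blockade~\cite{Zeiher2015}.
The following estimates are derived in \cref{app:errors}.

The sums in \cref{eq:main} contain arbitrarily large areas, but these can be avoided.
After smoothing the weights, the first $k_{\max}=\mathcal O[\ln(\Lambda/\epsilon)]$ areas suffice, and $\Lambda$ remains of order $\Delta$.
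If $H_0$ acts during rectangular pulses centered at $\tw$, the additional bias is at most $2mk_{\max}\Gamma/\Omega$.
Here, $\Gamma=\norm{[H_0,G]}/\hbar$, which is finite on a finite lattice at fixed particle number, and $m=1$ for \cref{eq:low}.
For a site with at most $N$ particles and a finite ancilla interaction $U_{\mathrm A}$, a pulse deviates from the blockaded one by at most
\begin{equation}
\label{eq:blockade}
\frac{\Omega\sqrt{2N}}{U_{\mathrm A}}\big(2+4\theta\sqrt N\big)
\end{equation}
in norm.

A common miscalibration $\theta_k\to(1+\kappa)\theta_k$ is equivalent to replacing $A$ by $(1+\kappa)^2A$.
It merely rescales the result by $(1+\kappa)^2$, as long as the rescaled values stay inside $I$.
For extensive observables, this calls for $|\kappa|\lesssim N^{-1/2}$, and $m$ and $\Gamma$ grow with $N$ as well.
The saving in runs thus comes with higher demands on the pulses.

Known detection errors cause no bias.
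Suppose that, independently of $y$, an empty ancilla is reported as occupied with probability $\alpha$ and an occupied one as empty with probability $\beta$, where $\alpha+\beta<1$.
Replacing $z$ in \cref{eq:estimator} by $(z-\beta)/(1-\alpha-\beta)$ restores the conditional means $1$ and $0$.
The bound on $|X|$ grows by at most a factor $1/(1-\alpha-\beta)$.

Finally, an unbounded $B$ can be replaced by a clipped version $B'$ in post-processing.
By the Cauchy--Schwarz inequality, this changes $S_{BA}$ by at most the standard deviation of $A$ times $\av{(\hat B-\hat B')^2}^{1/2}$.
Our upper bounds then apply to $B'/\norm{B'}$.

\section{\label{sec:conclusion}Conclusion}

We have shown that outcoupling to an empty ancilla gives access to both sides of the FDR~\eqref{eq:fdr} without any expansion in the coupling strength.
With a blockaded ancilla, the number of runs is set by the fluctuations of the probed observable and is optimal in the worst case, up to a universal factor.
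The response to the corresponding non-Hermitian Hamiltonian cannot achieve this.

If $I$ contains the whole spectrum of $A$, \cref{eq:identity,eq:commutator} are identities between linear maps.
They can then be concatenated, with a fresh ancilla at each time, to measure nested commutators and anti-commutators of any order.
It remains open how far the cost can be lowered when the dynamics is known to be local, and whether shaped pulses can relax the required separation of time scales.

\appendix

\section{\label{app:formula}Derivation of the exact response formula}

In this Appendix, we derive \cref{eq:kraus,eq:main,eq:commutator}, as well as the variant for a harmonic ancilla.

\subsection{Conditional evolution}

Let $V\psi=\sum_jL_j\psi\otimes\ket j$, so that $V^\dagger V=A$.
With a phase $L_j\to\ee^{i\varphi}L_j$, the coupling takes the block form
\begin{equation}
G_\varphi=\begin{pmatrix}0&\ee^{-i\varphi}V^\dagger\\ \ee^{i\varphi}V&0\end{pmatrix}
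\end{equation}
with respect to the empty and occupied subspaces.
Separating even and odd powers gives
\begin{equation}
\ee^{-i\theta G_\varphi}=\begin{pmatrix}\cos(\theta\sqrt A)&-i\ee^{-i\varphi}F V^\dagger\\-i\ee^{i\varphi}VF&\cos(\theta\sqrt{VV^\dagger})\end{pmatrix}
\end{equation}
with $F=\sin(\theta\sqrt A)/\sqrt A$.
The upper left block is \cref{eq:kraus}.
The upper left block of $\ee^{-i\theta G_\varphi}\ee^{-i\theta G_0}$ is $\cos^2(\theta\sqrt A)-\ee^{-i\varphi}\sin^2(\theta\sqrt A)$, which is \cref{eq:krauspm} for $\varphi=\pm\pi/2$.

By \cref{eq:beats,eq:q}, the identity~\eqref{eq:identity} follows from
\begin{equation}
\label{eq:kernel}
\tfrac12\left[q(\xi_+)+q(\xi_-)\right]=\tfrac14\big(\xi_+^2+\xi_-^2\big)-c
\end{equation}
for all $\lambda,\lambda'\in I$.
This reasoning includes continuous spectra, since left and right multiplication by $\sqrt A$ are commuting self-adjoint maps on the Hilbert--Schmidt operators and thus have a joint functional calculus.

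\subsection{Intervals starting at zero}

The $2W$-periodic function that equals $\xi^2$ on $[-W,W]$ has the Fourier series
\begin{equation}
\label{eq:parabola}
\Pi_W(\xi)=\frac{W^2}{3}+\frac{4W^2}{\pi^2}\sum_{k\ge1}\frac{(-1)^k}{k^2}\cos\frac{k\pi\xi}{W}.
\end{equation}
For the weights~\eqref{eq:low}, we read off $q=\Pi_{2\sqrt R}/2-2R/3$.
Since $|\xi_\pm|\le2\sqrt R$, \cref{eq:kernel} holds with $c=2R/3$.
The sum $\sum_kk^{-2}=\pi^2/6$ gives $\Lambda=4R/3$.

\subsection{Intervals far from zero}

We introduce the trapezoidal wave
\begin{equation}
T_D(\xi)=-\frac{16D}{\pi^2}\sum_{k\text{ odd}}\frac{1}{k^2}\cos\frac{k\pi}{4}\cos\frac{k\pi\xi}{4D}.
\end{equation}
To evaluate it, we write the product of cosines as a sum and use $\sum_{k\text{ odd}}k^{-2}\cos kx=\pi(\pi-2|x|)/8$ for $|x|\le\pi$.
For $|\xi|\le3D$, this yields
\begin{equation}
T_D(\xi)=\tfrac12\big(|\xi+D|+|\xi-D|\big)-2D .
\end{equation}
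Hence $T_D(v)=-D$ and $T_D(2D+v)=v$ for $|v|\le D$.
The series also shows that $T_D(\xi+4D)=-T_D(\xi)$.
For odd $m$, we conclude that
\begin{equation}
\label{eq:alias}
\tilde m\,T_D(2mD+v)=mv,\qquad|v|\le D .
\end{equation}

Among the even $k$ in \cref{eq:band}, only multiples of four contribute, and they reproduce the oscillating part of $\Pi_D/2$.
The odd $k$ reproduce $2\tilde mDT_D$.
Altogether,
\begin{equation}
q(\xi)=\tfrac12\Pi_D(\xi)-\tfrac16D^2+2\tilde mD\,T_D(\xi).
\end{equation}
If $\sqrt\lambda$ and $\sqrt{\lambda'}$ lie within $D/2$ of $mD$, then $|\xi_-|\le D$ and $\xi_+=2mD+v$ with $|v|\le D$.
Periodicity gives $\Pi_D(\xi_+)=v^2$, and with \cref{eq:alias} we obtain
\begin{subequations}
\begin{align}
q(\xi_+)&=\tfrac12v^2+2mDv-\tfrac16D^2\nonumber\\
&=\tfrac12\xi_+^2-\big(2m^2+\tfrac16\big)D^2,\\
q(\xi_-)&=\tfrac12\xi_-^2-\big(2\tilde m+\tfrac16\big)D^2 .
\end{align}
\end{subequations}
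This is \cref{eq:kernel} with $c=(m^2+\tilde m+1/6)D^2$.
The absolute values of the weights add up to $D^2/3$ for even $k$ and to $2\sqrt2\,mD^2$ for odd $k$, which proves \cref{eq:bandcost}.

\subsection{\label{app:cover}Arbitrary intervals}

For $I=[\lambda_-,\lambda_+]$, let $x_0=(\sqrt{\lambda_+}+\sqrt{\lambda_-})/2$ and $D_0=\sqrt{\lambda_+}-\sqrt{\lambda_-}$, so that $\Delta=2x_0D_0$.

If $x_0<3D_0$, then $7\sqrt{\lambda_-}<5\sqrt{\lambda_+}$ and hence $\lambda_+<49\Delta/24$.
\Cref{eq:low} with $R=\lambda_+$ gives $\Lambda<49\Delta/18<3\Delta$.

If $x_0\ge3D_0$, let $m\ge3$ be the largest odd integer not exceeding $x_0/D_0$, and set $D=x_0/m$.
Then $D_0\le D<(1+2/m)D_0\le5D_0/3$.
The interval covered by \cref{eq:band} contains $I$ and has the length $2x_0D<5\Delta/3$.
Thus $\Lambda<(\sqrt2+1/18)\,5\Delta/3<3\Delta$, which completes the proof of \cref{eq:main}.

Setting $\lambda'=\lambda$ in \cref{eq:kernel} and using $|q|\le\Lambda$, we also find
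\begin{equation}
\label{eq:offset}
|\lambda-c|\le\Lambda\qquad\text{for all }\lambda\in I .
\end{equation}

\subsection{\label{app:harmonic}Commutator and harmonic ancilla}

With $E=\cos^2(\theta\sqrt A)$, we have $K_\pm=E\pm i(1-E)$ and therefore
\begin{equation}
K_-\rho K_-^\dagger-K_+\rho K_+^\dagger=2i[E,\rho]=i\big[\cos(2\theta\sqrt A),\rho\big].
\end{equation}
Summing with the weights $w_k$ gives $i[q(2\sqrt A),\rho]$.
For $\lambda\in I$, the number $2\sqrt\lambda$ lies in the range of $\xi_+$, where $q(2\sqrt\lambda)$ equals $2\lambda$ up to a constant.
This proves \cref{eq:commutator}.

For a harmonic ancilla, a pulse multiplies the matrix element between the occupations $n$ and $n'$ by $(\cos\theta)^{n+n'}=\mathbb E[\cos\theta\xi]$.
Here, $\xi$ is a sum of $n+n'$ independent random signs, so that $|\xi|\le2N$ and $\mathbb E[\xi^2]=n+n'$.
The weights~\eqref{eq:low} with $R=N^2$ therefore produce the factor $\mathbb E[q(\xi)]=(n+n')/2-c$, as required by \cref{eq:identity}.

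\section{\label{app:bounds}Derivation of the optimal number of runs}

\subsection{Upper bound}

Let $\psi$ be a purification of $\rho$, let $P$ be the spectral projector of $A$ on $I=[\mu-R,\mu+R]\cap[0,\infty)$, and let $Q=1-P$.
We abbreviate $\tau=\norm{(A-\mu)Q\psi}$.
Since $|A-\mu|\ge R$ on the range of $Q$,
\begin{equation}
\label{eq:tail}
\norm{Q\psi}\le\tau/R,\qquad\tau\le M_p/R^{p-1}.
\end{equation}
With $\tilde B=\hat B-\av{\hat B}$, which has norm at most two, and $O=\sum_kw_kK(\theta_k)\tilde BK(\theta_k)$, the bias reads
\begin{equation}
\mathbb E[X]-S_{BA}=\av{\psi|O\psi}-\operatorname{Re}\av{\psi|\tilde B(A-c)\psi}.
\end{equation}
By \cref{eq:identity}, the right-hand side vanishes if $\psi$ is replaced by $P\psi$ at fixed $\tilde B$.
Subtracting this vanishing expression leaves
\begin{multline}
\av{\psi|OQ\psi}+\av{Q\psi|OP\psi}\\
-\operatorname{Re}\big[\av{\psi|\tilde B(A-c)Q\psi}+\av{Q\psi|\tilde B(A-c)P\psi}\big].
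\end{multline}
We have $\norm O\le2\Lambda$, and \cref{eq:offset} gives $\norm{(A-c)P}\le\Lambda$ and $|\mu-c|\le\Lambda$.
The first, second, and fourth terms are thus each bounded by $2\Lambda\norm{Q\psi}$, and the third by $2\tau+2\Lambda\norm{Q\psi}$.
With $\Lambda\le6R$ and \cref{eq:tail}, the total is at most $50\tau$, which proves \cref{eq:bias}.
For the commutator, the same steps apply with \cref{eq:commutator}, with $\hat B$ in place of $\tilde B$, and with $-\operatorname{Im}$ in place of $\operatorname{Re}$.

We now choose $R=101R_\epsilon$.
By \cref{eq:range}, some $p$ satisfies $M_p/\epsilon<(R/100)^{p-1}$, so the bias is below $\epsilon/2$.
By Hoeffding's inequality, $\lceil32\Lambda^2\epsilon^{-2}\ln(2/\delta)\rceil$ pairs of runs bring the statistical error below $\epsilon/2$ with probability at least $1-\delta$.
This proves \cref{eq:upper}.

For the examples $M_p=(\sigma p^\gamma)^p$ with $\gamma\in\{1/2,1\}$, the quantity minimized in \cref{eq:range} is $\sigma p^{\gamma p/(p-1)}\ee^{\ell/(p-1)}$.
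It is at least $\sigma\ell^\gamma$, because $\ee^{\ell/p}\ge(\ell/p)^\gamma$.
For $p=1+\lceil\ell\rceil$, it is at most $\ee\sigma(6\ell)^\gamma$.
Hence $R_\epsilon$ is of order $\sigma\ell^\gamma$.

\subsection{\label{app:converse}Lower bound}

Let $\ket\mu$ and $\ket{\mu+r}$ be eigenvectors of $A$.
We take $H_0=0$, $B=\ket\mu\bra{\mu+r}+\mathrm{h.c.}$, and
\begin{equation}
\psi_\vartheta=\cos\vartheta\,\ket\mu+\sin\vartheta\,\ket{\mu+r}.
\end{equation}
In this state,
\begin{equation}
S_{BA}=\frac r2\sin2\vartheta-r\sin^2\vartheta\sin2\vartheta=\frac r4\sin4\vartheta .
\end{equation}
Let $\vartheta=2\epsilon/r\le1/4$.
Both states $\psi_{\pm\vartheta}$ obey \cref{eq:moments}, since
\begin{equation}
r^p\sin\vartheta\le2\epsilon\,(R_\epsilon/2)^{p-1}\le\epsilon R_\epsilon^{p-1}\le M_p .
\end{equation}
Their correlations have opposite signs and exceed $\epsilon$ in modulus, because $\sin4\vartheta>2\vartheta$.
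The sign of a successful estimate therefore identifies the state with an error probability of at most $\delta$.

By Helstrom's bound~\cite{Helstrom1976}, two pure states can be distinguished with this error only if their squared overlap is at most $4\delta(1-\delta)$.
For $\Nrun$ copies, this implies $(\cos^22\vartheta)^{\Nrun}\le4\delta$.
Using
\begin{equation}
-\ln\cos^22\vartheta\le\tan^22\vartheta\le5\vartheta^2=20\epsilon^2/r^2,
\end{equation}
we arrive at \cref{eq:lower}.
For the commutator, we replace $\sin\vartheta$ by $i\sin\vartheta$ in $\psi_\vartheta$, which gives $\hbar\phi_{BA}/2=-(r/2)\sin2\vartheta$ and the same bound.

The family $\psi_\vartheta$ has quantum Fisher information $4$, and $\diff S_{BA}/\diff\vartheta=r$ at $\vartheta=0$.
By the quantum Cram\'er--Rao bound~\cite{Helstrom1976}, an estimator that is unbiased on this family has a variance of at least $r^2/(4\Nrun)$ in the state $\ket\mu$, as stated in \cref{sec:discussion}.

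\section{\label{app:nh}Derivation of the lower bound for non-Hermitian Hamiltonians}

In this Appendix, we construct two states whose correlations differ but whose responses to \cref{eq:nhh} nearly coincide at every strength.
Building such pairs from extremal polynomials is a standard technique in statistics~\cite{Cai2011}.

\subsection{Construction of the states}

Let $\nu=d\lambda_-/\Delta\ge0$.
The Jacobi polynomials
\begin{equation}
\begin{split}
J(u)&=P_d^{(0,\nu)}(2u-1)\\
&=\sum_{j=0}^d\binom dj\binom{d+\nu+j}{j}(u-1)^j
\end{split}
\end{equation}
are orthogonal on $[0,1]$ with the weight $u^\nu$, and they satisfy $J(1)=1$ and $J'(1)=d(d+\nu+1)$.
We use Theorem~7.2 of Ref.~\cite{Szego1975}: if a weight $w$ is non-decreasing on a finite interval and $p$ is one of its orthogonal polynomials, then $w^{1/2}|p|$ attains its maximum at the right end point.
Hence
\begin{equation}
\label{eq:szego}
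u^\nu J(u)^2\le1\qquad\text{for }0\le u\le1 .
\end{equation}

We set $\eta=2\epsilon/(\lambda_+d)$ and expand $\eta J(u)=\sum_jg_ju^j$.
The coefficients of $(u-1)^j$ have the absolute sum $2^j$, and the second binomial in $J$ increases with $j$.
With $d!\ge(d/\ee)^d$ and $2+\nu/d\le2\lambda_+/\Delta$, we find
\begin{equation}
\label{eq:coefficients}
\sum_j|g_j|\le\eta\,3^d\,\frac{(2d+\nu)^d}{d!}\le\eta\left(\frac{6\ee\lambda_+}{\Delta}\right)^d\le\frac12,
\end{equation}
where the last step is \cref{eq:nhcondition}.
In particular, $\eta=\sum_jg_j\le1/2$.

Let $p_j=|g_j|$ for $j\ge1$ and $p_0=1-\sum_{j\ge1}p_j$, so that $p_0\ge1/2\ge|g_0|$.
With $\lambda_j=\lambda_-+j\Delta/d$, the operators
\begin{equation}
\rho_\pm=\frac12\sum_{j=0}^d\ket{\lambda_j}\bra{\lambda_j}\otimes(p_j\pm g_j\sigma_z)
\end{equation}
are then states, where $\sigma_z$ acts on the two-level degree of freedom.
We take $H_0=0$ and $B=\sigma_z$.
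The correlations in the two states are opposite, and for $\rho_+$,
\begin{equation}
\begin{split}
S_{BA}&=\sum_jg_j(\lambda_j-\lambda_-)-\eta\big(\av A-\lambda_-\big)\\
&\ge\eta\frac\Delta dJ'(1)-\eta\Delta=\eta\lambda_+d=2\epsilon .
\end{split}
\end{equation}
A successful protocol therefore distinguishes $\rho_+$ from $\rho_-$ with an error probability of at most $\delta$.

\subsection{Information gained in a run}

Both states commute with $A$, so the perturbation enters only through $s=\int\diff t\,f(t)/\hbar$.
We write $u=\ee^{-2s\Delta/d}$.
A run is lost with probability $1-Z$ and returns $y\in\{1,-1\}$ with probability $(Z\pm yY)/2$, where
\begin{subequations}
\begin{align}
Z&=\sum_jp_j\ee^{-2s\lambda_j}\ge u^\nu/2,\\
Y&=\sum_jg_j\ee^{-2s\lambda_j}=\eta\,u^\nu J(u).
\end{align}
\end{subequations}
The overlap $\sum\sqrt{P_+P_-}$ of the two outcome distributions is
\begin{equation}
1-Z+\sqrt{Z^2-Y^2}\ge1-\frac{Y^2}{Z}\ge1-2\eta^2,
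\end{equation}
where we have used \cref{eq:szego}.
This holds for every $s$, and by continuity also for $s\to\infty$.

The settings of a run depend on the state only through earlier outcomes.
Summing over the outcomes from the last run to the first, we find that the distributions of the complete record have an overlap of at least $(1-2\eta^2)^{\Nrun}$.
On the other hand, we can split the records according to the sign of the estimate and apply the Cauchy--Schwarz inequality to each part.
This bounds the overlap by $2\sqrt\delta$.
Since $-\ln(1-2\eta^2)\le4\eta^2$, it follows that $8\eta^2\Nrun\ge\ln[1/(4\delta)]$, which is \cref{eq:nhlower}.

\subsection{Exponential tails}

For the second row of \cref{tab:runs}, let $A=n$, let $\sigma$ be a positive integer, and let $\ell\ge12$.
We choose $d=\lfloor\ell/6\rfloor$ and $\lambda_j=j\sigma$.
Then $\eta=2\ee^{-\ell}/d^2$ and $\eta(6\ee)^d\le\ee^{-\ell/2}$, so \cref{eq:nhcondition} is satisfied.
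By \cref{eq:coefficients}, the states $\rho_\pm$ obey
\begin{equation}
\av{A^{2p}}^{1/2}\le(\sigma d)^p\,\ee^{-\ell/4}\le(\sigma p)^p,
\end{equation}
because $(d/p)^p\le\ee^{d/\ee}\le\ee^{\ell/4}$.
They thus have exponential tails, and the bound~\eqref{eq:nhlower} is of order $\sigma^2\ell^4/\epsilon^2$.

\section{\label{app:errors}Error estimates for realistic pulses}

\subsection{Bounded pulse areas}

Let $\zeta$ be the sum of $l$ independent variables, each uniform on $[-\gamma/l,\gamma/l]$, so that $|\zeta|\le\gamma$.
Replacing $q(\xi)$ by $\mathbb E[q(\xi+\zeta)]$ amounts to
\begin{equation}
w_k\to w_k\left[\frac{\sin(\gamma\theta_k/l)}{\gamma\theta_k/l}\right]^l ,
\end{equation}
which does not increase $\Lambda$.
The average changes $\xi^2/2$ only by a constant.
\Cref{eq:kernel} therefore survives, with a new offset, at distances of at least $\gamma$ from the edges of the bands.
For \cref{eq:low} with $\gamma=\sqrt R$, this covers $\lambda\le R/4$.
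For \cref{eq:band} with $\gamma=D/2$, it covers $|\sqrt\lambda-mD|\le D/4$.

To cover a given interval, we follow \cref{app:cover}, using $R=4\lambda_+$ if $x_0<6D_0$ and replacing $D_0$ by $2D_0$ otherwise.
In both cases, $\Lambda<19\Delta$.
The weights with $\theta_k\ge\ee l/\gamma$ are suppressed by a factor of at least $\ee^l$, so omitting them causes a bias of at most $2\Lambda\ee^{-l}$.
At most $k_{\max}=8\ee l/\pi$ areas remain, and $l=\mathcal O[\ln(\Lambda/\epsilon)]$ suffices.

\subsection{Finite duration and finite blockade}

If the unitary realized for the pulse $k$ differs from the ideal one by at most $e_k$ in norm, the mean of $X$ changes by at most $4\sum_k|w_k|e_k$, since $\norm{\tilde B}\le2$.

In the interaction picture centered at $\tw$, we have $\norm{G(t')-G}\le\Gamma|t'-\tw|$.
Duhamel's formula for a pulse of duration $\theta_k/\Omega$ then gives $e_k\le\Gamma\theta_k^2/(4\Omega)$.
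\Cref{eq:low,eq:band} satisfy $|w_k|\theta_k^2\le2m$, which yields the bias $2mk_{\max}\Gamma/\Omega$.

For a finite blockade, we integrate by parts as in Ref.~\cite{Burgarth2022}.
The pulse is generated by $\mathcal H=\Omega G'+U_{\mathrm A}b^\dagger b^\dagger bb/2$, where $G'=b^\dagger a+a^\dagger b$ and $b$ annihilates a particle in the ancilla.
Let $\mathcal P$ project on at most one particle in the ancilla, so that $G=\mathcal PG'\mathcal P$, and define $\mathcal W=(\Omega/U_{\mathrm A})(1-\mathcal P)G'\mathcal P$.
For the duration $t_{\mathrm p}=\theta/\Omega$, Duhamel's formula reads
\begin{multline}
\big(\ee^{-i\mathcal Ht_{\mathrm p}}-\ee^{-i\theta G}\big)\mathcal P\\
=-i\int_0^{t_{\mathrm p}}\diff t'\,\ee^{-i\mathcal H(t_{\mathrm p}-t')}\,U_{\mathrm A}\mathcal W\,\ee^{-i\Omega Gt'} .
\end{multline}
On the range of $\mathcal W$, the ancilla holds exactly two particles, so that
\begin{equation}
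U_{\mathrm A}\mathcal W=(\mathcal H\mathcal W-\Omega\mathcal WG)+\Omega(\mathcal WG-G'\mathcal W).
\end{equation}
The first bracket makes the integrand a total derivative and contributes at most $2\norm{\mathcal W}$.
With at most $N$ particles on the site and the ancilla together, we have $\norm G\le\sqrt N$ and $\norm{G'\mathcal W}\le\sqrt{5N}\norm{\mathcal W}$.
The second bracket therefore contributes at most $4\theta\sqrt N\norm{\mathcal W}$.
Inserting $\norm{\mathcal W}\le\Omega\sqrt{2N}/U_{\mathrm A}$ gives \cref{eq:blockade}.

\end{document}
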